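\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\title[Interpolation by peak polynomials]
{Interpolation in weighted spaces of entire functions by means of peak polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Ouna\"{\i}es' geometric characterization of the interpolating varieties of $A_p(\C)$ for radial weights with $\ln p(e^r)$ convex and $\ln p(r)$ concave, such as $p(z)=e^{|z|}$. The multiplicities are arbitrary. An explicit polynomial and a Neumann series replace the $\bar\partial$-equation.
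\end{abstract}

\maketitle

\section*{Introduction}

Every weight $p$ on the plane (Definition \ref{weight}) determines an algebra $A_p(\C)$, made of the entire functions dominated by $Ae^{Bp}$ for some $A$ and $B$. The weight $|z|$ gives the functions of exponential type, while $e^{|z|}$ admits functions of infinite order. A sequence of points $z_j$ with multiplicities $m_j$ is called interpolating when the first $m_j$ Taylor coefficients of a function of $A_p(\C)$ at each $z_j$ can be chosen freely, subject to the natural growth restriction. One would like to recognize these sequences from their integrated counting function $N(z,r)$.

Berenstein and Li \cite{Be-Li} settled this question for radial doubling weights; for proofs through the $\bar\partial$-equation see \cite{Ha-Ma,Ou,Ou2}. For weights with $\ln p(e^r)$ convex, they obtained necessary conditions and sufficient conditions. Ouna\"{\i}es \cite[Theorem 1.13]{Ou} found a characterization when, in addition, $\ln p(r)$ is concave. It reads
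\[
N(z_j,R_j)=O(p(z_j)),\qquad R_j=\max\Bigl(\frac{p(|z_j|)}{p'(|z_j|)},\,e\Bigr).
\]
This is the result announced in the abstract of \cite{Ou}, and we prove it here in full (Theorem \ref{main}). The theorems of \cite{Ou} on other classes of weights are not considered.

The only earlier proof of the sufficiency that we know of is the original one. It glues the data with cut-off functions, constructs a potential with logarithmic poles at the $z_j$, and estimates its Laplacian in order to make it subharmonic. It then applies H\"ormander's $L^2$ theorem and Bombieri's non-integrability argument, and returns from $L^2$ bounds to pointwise bounds.

We need none of these steps. Our tool is the polynomial
\[
\zeta^{M}\Bigl(\frac{1+\zeta+\dots+\zeta^{s-1}}{s}\Bigr)^{d},\qquad \zeta=z/z_j .
\]
For suitable $M$, $s$, $d$ it peaks near $z_j$ relative to $e^{Kp}$, because $e^t\ge 1+t+t^2/2$ for $t\ge0$ (Claim \ref{peak}). Multiplying it by a Hermite polynomial, we match the data at $z_j$ and vanish at the neighbouring points. This costs a factor $K^{Cp(z_j)}$, whereas at all the remaining points the peak gains a factor $2^{-\sqrt K\,p(z_j)}$. For large $K$ the sum of these polynomials therefore solves the problem up to an operator of norm at most $1/2$.

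Correcting a sum of peak functions by iteration is a known method. The closest instance is the work of Borichev, Dhuez and Kellay \cite[Sections 3 and 7]{Bo-Dh-Ke}, which follows Lyubarskii and Seip \cite{Ly-Se}. It deals with simple, separated points in radial Fock and Bergman spaces, and its peak functions come from infinite products obtained by atomizing the Laplacian of the weight. What we add is the explicit polynomial, and the comparison of $\sqrt K$ with $\ln K$, which absorbs clusters and unbounded multiplicities. The exponent $M$ is chosen like the central index of Wiman--Valiron theory. Treating the data as a holomorphic function near the points is the semi-local viewpoint of Berenstein and Taylor \cite{Be-Ta}. The necessity is due to Squires \cite[Theorem 1]{Sq}, and we include the usual short argument.

As for notation, $D(z,r)$ is the open disk with center $z$ and radius $r$. The letter $C$ stands for positive constants, not always the same, which depend only on the weight, the variety and the number $\kappa$ of Theorem \ref{main}. In particular \emph{they never depend on the parameter $K$}.

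\section{Preliminaries and main result}

\begin{definition}\label{weight}
By a weight we mean a subharmonic function $p:\C\to[0,\infty)$ such that
\begin{itemize}
\item[(a)] $\ln(1+|z|^2)=O(p(z))$;
\item[(b)] for some $A,B>0$, one has $p(z')\le Ap(z)+B$ whenever $|z-z'|\le1$.
\end{itemize}
It is radial if $p(z)=p(|z|)$. An entire function $f$ belongs to $A_p(\C)$ if $|f|\le Ae^{Bp}$ on $\C$ for some $A,B>0$.
\end{definition}

We fix a multiplicity variety $V=\{(z_j,m_j)\}_{j\in\N}$: the $z_j$ are distinct and tend to infinity, and the $m_j$ are positive integers.

\begin{definition}\label{interp}
$V$ is interpolating for $A_p(\C)$ if, given polynomials
\[
W_j(z)=\sum_{l<m_j}w_{j,l}(z-z_j)^l\quad\text{with}\quad \sum_{l<m_j}|w_{j,l}|\le Ae^{Bp(z_j)}
\]
for some $A,B>0$ and all $j$, there is $f\in A_p(\C)$ such that $f-W_j$ vanishes to order $m_j$ at $z_j$ for every $j$.
\end{definition}

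Here and below, ``to order $m$'' means to order at least $m$.

\begin{definition}
The integrated counting function of $V$ at $z_j$ is
\[
N(z_j,R)=m_j\ln R+\sum_{0<|z_k-z_j|\le R}m_k\ln\frac{R}{|z_k-z_j|}.
\]
It increases with $R$, and all its terms are nonnegative when $R\ge1$.
\end{definition}

\begin{theorem}[Ouna\"{\i}es]\label{main}
Let $p$ be a radial weight and let $r_0>0$. Suppose that
\begin{itemize}
\item $q(r)=\ln p(e^r)$ is convex on $[\ln r_0,\infty)$, with $q'(\ln r_0)>0$;
\item $\psi(r)=r/q'(\ln r)=p(r)/p'(r)$ is nondecreasing on $[r_0,\infty)$.
\end{itemize}
Fix $\kappa>0$, and put $J=\{j:|z_j|\ge r_0\}$ and $R_j=\max(\kappa\psi(|z_j|),e)$ for $j\in J$. Then $V$ is interpolating for $A_p(\C)$ if and only if
\begin{equation}\label{cond}
\exists A,B>0,\ \ \forall j\in J,\qquad N(z_j,R_j)\le Ap(z_j)+B.
\end{equation}
\end{theorem}

The statement in \cite{Ou} has $\kappa=1$, and the freedom in $\kappa$ is observed just after it. For $p(z)=e^{|z|^\alpha}$ we have $\psi(r)=r^{1-\alpha}/\alpha$, and $\kappa=\alpha$ gives the main examples of that paper.

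\begin{corollary}
Let $p(z)=e^{|z|^\alpha}$ with $0<\alpha\le1$. The interpolating varieties for $A_p(\C)$ are those for which $N\bigl(z_j,\max(|z_j|^{1-\alpha},e)\bigr)=O(p(z_j))$.
\end{corollary}

\begin{remark}\label{norm}
Replacing $p(z)$ by $p(\max(|z|,r_0))/p(r_0)$ affects neither the hypotheses nor the conclusion of the theorem. From now on $p$ is a weight as in the theorem, normalized in this way. Thus $p\ge1$, and $p$ is continuous, nondecreasing in $|z|$ and constant for $|z|\le r_0$. We write $p_j=p(z_j)$ and set $R_j=e$ for the finitely many $j\notin J$. Condition \eqref{cond} then says that $N(z_j,R_j)\le Cp_j$ for all $j\in\N$.
\end{remark}

\section{General results about the weight and the variety}

The two hypotheses of the theorem are used through the following lemma.

\begin{lemma}
Let $|a|\ge r_0$ and $\nu=\nu(a):=q'(\ln|a|)=|a|/\psi(|a|)$. Then
\begin{equation}\label{nu}
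1/C\le\nu\le C|a|
\end{equation}
and
\begin{equation}\label{tangent}
|\zeta|^{\nu}\le\frac{p(a\zeta)}{p(a)}\le e^{\nu|\zeta-1|}\qquad(\zeta\in\C).
\end{equation}
\end{lemma}

\begin{proof}
Since $q'$ and $\psi$ are nondecreasing, $q'(\ln r_0)\le\nu\le|a|/\psi(r_0)$. For $|a\zeta|\ge r_0$, the left inequality in \eqref{tangent} says that $q$ lies above its tangent at $\ln|a|$. It persists for smaller $|\zeta|$, where $p(a\zeta)$ is constant. The right inequality is clear for $|\zeta|\le1$. For $|\zeta|>1$ it follows by integrating $(\ln p)'=1/\psi\le\nu/|a|$ from $|a|$ to $|a\zeta|$.
\end{proof}

The next two lemmas are standard; the first estimate below is \cite[Lemma 2.5]{Ou}. Put
\[
\delta_j=\min\bigl(1,\min_{k\ne j}|z_k-z_j|\bigr),
\]
so that the disks $D(z_j,\delta_j/2)$ are pairwise disjoint.

\begin{lemma}\label{sep}
If \eqref{cond} holds, then $\delta_j^{-m_j}\le e^{Cp_j}$ for all $j$, and $\sum_je^{-C_0p_j}\le1/2$ for some constant $C_0$.
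\end{lemma}

\begin{proof}
If $\delta_j<1$, choose $k$ with $|z_k-z_j|=\delta_j$. Then $m_j\ln(1/\delta_j)\le N(z_k,e)\le Cp_k\le Cp_j$ by (b). In particular $\delta_j\ge e^{-Cp_j}$ for all $j$. By (a) and the disjointness of the disks, for $C_0$ large,
\[
\sum_je^{-C_0p_j}\le\sum_j\frac{\delta_j^2}{(1+|z_j|)^3}\le C\int_\C\frac{dx\,dy}{(1+|z|)^3}<\infty .
\]
As $p_j\ge1$, a further increase of $C_0$ brings the sum below $1/2$.
\end{proof}

\begin{lemma}\label{baire}
If $V$ is interpolating, there are entire functions $f_j$ with $|f_j|\le e^{Cp}$ such that $f_j-(z-z_j)^{m_j-1}$ vanishes to order $m_j$ at $z_j$, and $f_j$ vanishes to order $m_k$ at $z_k$ for $k\neq j$.
\end{lemma}

\begin{proof}
For $B\in\N$, let $Y_B$ be the set of $(c_k)\in\ell^\infty$ for which the data $W_k=c_k(z-z_k)^{m_k-1}$ are interpolated by an entire function $f$ with $|f|\le e^{Bp}$. These sets are convex and symmetric, they are closed by Montel's theorem, and they cover $\ell^\infty$. By Baire's theorem one of them contains a closed ball of radius $\varepsilon>0$ about $0$. Interpolate $\varepsilon$ times the $j$th unit vector and divide by $\varepsilon$.
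\end{proof}

\section{Proof of the main theorem}

For $j\in J$ we measure the distance to $z_j$ by
\[
u_j(z)=\max\Bigl(1,\ 8n_j\Bigl|\frac z{z_j}-1\Bigr|\Bigr),\qquad\text{where}\quad n_j=\Bigl\lceil\frac{\nu(z_j)}{\min(\kappa,1)}\Bigr\rceil .
\]
Since $|z_j|/n_j\le\kappa\psi(|z_j|)\le R_j$, we have
\begin{equation}\label{dist}
|z-z_j|\le R_ju_j(z)/8\qquad(z\in\C).
\end{equation}

\begin{claim}\label{peak}
There is $K_0\ge2$ such that, for every $K\ge K_0$ and $j\in J$, some polynomial $Q_j$ satisfies
\begin{itemize}
\item[(i)] $|Q_j(z)|\le e^{Kp(z)+Cp_j}\,u_j(z)^{-\sqrt K\,p_j}$ for all $z\in\C$;
\item[(ii)] $|Q_j(z)|\ge e^{Kp(z)-Cp_j}$ for $|z-z_j|\le1/K$.
\end{itemize}
\end{claim}

We first deduce the theorem, and then verify the claim.

\begin{proof}[Proof of Theorem \ref{main}]\mbox{}\par
{\it Necessity.}
Let $j\in J$. By \eqref{nu}, $R_j\le C|z_j|$ and $R_j\le C\psi(|z_j|)$. Hence $\ln R_j\le Cp_j$ by (a), and $p(z)\le Cp_j$ for $|z-z_j|=R_j$ by \eqref{tangent}. With $f_j$ as in Lemma \ref{baire}, the function $(z-z_j)f_j(z)$ vanishes to order $m_k$ at every $z_k$, and its Taylor series at $z_j$ begins with $(z-z_j)^{m_j}$. Jensen's formula gives
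\[
N(z_j,R_j)\le\ln R_j+\max_{|z-z_j|=R_j}\ln|f_j(z)|\le Cp_j .
\]

{\it Sufficiency.}
Assume \eqref{cond} and let $K\ge K_0$. Let $\Omega$ be the union of the disjoint disks $D_j=D(z_j,\delta_j/K)$, $j\in J$, and let $X$ be the Banach space of holomorphic functions $g$ on $\Omega$ with
\[
\|g\|=\sup_\Omega|g|e^{-Kp}<\infty .
\]

{\it Step 1: interpolation at one point.}
For $j\in J$ put
\[
L_j(z)=\prod_{0<|z_k-z_j|\le R_j/2}\Bigl(\frac{z-z_k}{z_j-z_k}\Bigr)^{m_k}.
\]
From the definition of $N$ and $R_j\ge e$ we get $m_j+(\ln2)\deg L_j\le N(z_j,R_j)\le Cp_j$. For each $k$ in the product, $|z-z_k|\le R_ju_j(z)$ on $\C$ by \eqref{dist}, and $|z-z_k|\ge|z_j-z_k|/2$ on $D_j$. Therefore
\begin{equation}\label{L}
R_j^{m_j}|L_j|\le e^{N(z_j,R_j)}u_j^{\deg L_j}\le(eu_j)^{Cp_j}\ \text{ on }\C,
\qquad |L_j|\ge e^{-Cp_j}\ \text{ on }D_j .
\end{equation}

Given $g\in X$, let $T_jg$ be the Taylor polynomial of degree less than $m_j$ of $g/(L_jQ_j)$ at $z_j$, and set
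\[
H_jg=L_j\,Q_j\,T_jg .
\]
This polynomial depends linearly on $g$. By construction, $H_jg-g$ vanishes to order $m_j$ at $z_j$, and $H_jg$ vanishes to order $m_k$ at $z_k$ whenever $0<|z_k-z_j|\le R_j/2$.

By (ii) and \eqref{L}, $|g/(L_jQ_j)|\le\|g\|e^{Cp_j}$ on $D_j$. Cauchy's inequalities and \eqref{dist} give, for all $z\in\C$,
\[
|T_jg(z)|\le\|g\|e^{Cp_j}\sum_{l<m_j}\Bigl(\frac{K|z-z_j|}{\delta_j}\Bigr)^l
\le\|g\|e^{Cp_j}\Bigl(\frac{KR_ju_j(z)}{\delta_j}\Bigr)^{m_j}.
\]
We combine this with (i), \eqref{L}, $m_j\le Cp_j$ and $\delta_j^{-m_j}\le e^{Cp_j}$ (Lemma \ref{sep}). Since $K\ge2$, we obtain
\begin{equation}\label{H}
|H_jg|\le\|g\|\,\Bigl(K^{C_1}u_j^{\,C_1-\sqrt K}\Bigr)^{p_j}e^{Kp}\quad\text{on }\C,
\end{equation}
with a constant $C_1$ independent of $j$ and $K$.

{\it Step 2: summation.}
Let $C_0$ be as in Lemma \ref{sep}. For all sufficiently large $K$ we have
\[
\sqrt K\ge C_1\qquad\text{and}\qquad K^{C_1}2^{\,C_1-\sqrt K}\le e^{-C_0},
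\]
and we consider only such $K$. Then \eqref{H} yields
\begin{equation}\label{far}
|H_jg(z)|\le\|g\|\,e^{-C_0p_j}e^{Kp(z)}\qquad\text{if }u_j(z)\ge2 .
\end{equation}
If instead $u_j(z)<2$, then $p(z)/p_j\ge(1-\frac1{4n_j})^{n_j}\ge\frac12$ by \eqref{tangent}, while the bracket in \eqref{H} is at most $K^{C_1}$. In both cases
\[
|H_jg(z)|\le\|g\|\,e^{-C_0p_j}e^{K'p(z)},\qquad K'=K+2C_0+2C_1\ln K .
\]
Hence $\sum_{j\in J}H_jg$ converges normally on compact sets to a function $Hg\in A_p(\C)$.

{\it Step 3: removal of the error.}
Define $Eg$ on $\Omega$ by
\[
Eg=\sum_{j\in J:\ |z_k-z_j|>R_j/2}H_jg\qquad\text{on }D_k,\ k\in J.
\]
By the vanishing properties in Step 1, $Hg-(g+Eg)$ vanishes to order $m_k$ at $z_k$ for every $k\in J$. If $z\in D_k$ and $j$ occurs in the sum, then $|z-z_j|\ge R_j/2-1/2\ge R_j/4$, so $u_j(z)\ge2$ by \eqref{dist}. Thus \eqref{far} gives $\|Eg\|\le\|g\|/2$, and $I+E$ is invertible on $X$. Consequently, for every $\gamma\in X$, the function
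\[
h=H(I+E)^{-1}\gamma\in A_p(\C)
\]
is such that $h-\gamma$ vanishes to order $m_k$ at $z_k$ for all $k\in J$.

{\it Step 4: conclusion.}
Let $W_j$ be data as in Definition \ref{interp}. Let $P$ be a polynomial interpolating them at the finitely many $z_k$ with $k\notin J$, and let $\Pi=\prod_{k\notin J}(z-z_k)^{m_k}$. Put
\[
\gamma=(W_j-P)/\Pi\qquad\text{on }D(z_j,\delta_j/2),\ j\in J.
\]
On these disks $|\Pi|\ge\prod_{k\notin J}(\delta_k/2)^{m_k}$ and $|W_j|\le\sum_l|w_{j,l}|$. By (a) and (b), $\gamma$ belongs to $X$ once $K$ is large enough. Fix such a $K$ and take $h$ from Step 3. Then $f=P+\Pi h$ lies in $A_p(\C)$ and interpolates all the data.
\end{proof}

\begin{proof}[Proof of Claim \ref{peak}]
Write $\nu=\nu(z_j)$, $n=n_j$ and $\zeta=z/z_j$. By \eqref{nu}, $\nu\le n\le C\nu\le C|z_j|$. We take
\[
Q_j(z)=e^{Kp_j}\zeta^MS(\zeta)^d,\qquad S(\zeta)=\frac1{16n}\sum_{l=0}^{16n-1}\zeta^l=\frac{\zeta^{16n}-1}{16n(\zeta-1)},
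\]
with $M=\lceil K\nu p_j\rceil$ and $d=\lceil\sqrt K\,p_j\rceil$.

(i) The two expressions for $S$ show that $u_j(z)|S(\zeta)|\le\max(1,|\zeta|)^{16n}$. Moreover
\[
K\nu p_j\le M\le M+16nd\le(K+C_2\sqrt K)\,\nu p_j ,
\]
with $C_2$ independent of $j$ and $K$. As $Q_j(0)=0$, we may suppose $z\ne0$. Put $t=\nu\ln|\zeta|$ and $t_+=\max(t,0)$. Then
\[
\frac1{p_j}\ln\bigl(u_j(z)^d|Q_j(z)|\bigr)\le K+Kt+C_2\sqrt K\,t_+
\le K\Bigl(1+t+\frac{t_+^2}2\Bigr)+\frac{C_2^2}2\le Ke^t+\frac{C_2^2}2 .
\]
Since $p_je^t\le p(z)$ by \eqref{tangent}, this proves (i).

(ii) Let $|z-z_j|\le1/K$. Then $n|\zeta-1|\le C/K$, so
\[
|\zeta^l-1|\le e^{16n|\zeta-1|}-1\le C/K\qquad(0\le l\le16n).
\]
If $K_0$ is large enough, both $|\zeta|^n$ and $|S(\zeta)|$ are therefore at least $e^{-C/K}$. The exponents $M/n$ and $d$ are at most $2Kp_j$, so $|Q_j(z)|\ge e^{Kp_j-Cp_j}$. Finally, \eqref{tangent} gives $Kp(z)\le Kp_je^{C/K}\le Kp_j+Cp_j$, and (ii) follows.
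\end{proof}

\end{document}
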